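# The Light Fermion Spectrum of Supersymmetric and Softly Broken Cosmic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the massless and light fermions on the $F$-term string of the $N=1$ abelian Higgs model. A string of winding number $n$ has exactly $|n|$ zero modes in each direction, at all couplings. Soft supersymmetry breaking turns them into $|n|$ Dirac fermions, whose masses I compute to first order. An exact sum rule excludes zero modes for an explicit range of soft terms of any size, but on certain surfaces in parameter space they survive. The Goldstino mass formula extends to any gauge group.

## 1. Introduction

A cosmic string that traps massless fermions can carry a current [1], and the current may support a loop against collapse [2]. The cosmology of strings therefore depends on which fermions they trap, and on whether these are still massless today.

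Supersymmetry (SUSY) supplies the necessary couplings automatically. Davis, Davis and Trodden [3], in work reviewed in [4], used SUSY transformations to construct one zero mode in each direction on the $F$-term string. Matching solutions at small and large radius, in the manner of Jackiw and Rossi [5], gives $|n|$ modes in each direction [3]. As noted in [6,7], matching gives only a lower bound. The index does not help, since it vanishes here, and the exact count was known only in the Bogomolnyi limit [8].

Once gaugino masses or trilinear terms are added, matching gives zero. It was concluded in [9] that all the zero modes are destroyed, and the question was raised whether they become low-lying bound states. I know of no calculation of their masses.

Here I prove that the count $|n|$ is exact (Section 3) and establish a range of soft terms that removes every zero mode (Section 4). I then compute the resulting masses and show that zero modes can survive (Section 5), and treat general gauge theories (Section 6). The analysis is at tree level in global SUSY.

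## 2. A Softly Broken Abelian Higgs Model and Its Strings

The model has chiral superfields $\Phi_\pm,\Phi_0$ of charges $\pm1,0$. The covariant derivative on the charged fields is $\partial_\mu\pm\frac i2gA_\mu$, and $W=\mu\Phi_0(\Phi_+\Phi_--\eta^2)$, with $g,\mu,\eta>0$. I add a gaugino mass $M$ and the potential

$$V_{\rm soft}=W_s+\bar W_s+\sum_i\tilde m_i^2|\phi_i|^2,\qquad W_s=\mu\phi_0(A\phi_+\phi_--C\eta^2).\tag{2.1}$$

The parameters $M,A,C$ are complex and break the $R$-symmetry. Set $\gamma=g/\sqrt2$ and absorb a factor of $i$ into the gaugino of [3,4]. The mass terms of $\Psi=(\psi_+,\psi_-,\lambda,\psi_0)$ are then $-\frac12\Psi^T{\cal M}\Psi+{\rm c.c.}$, with

$$\tfrac12\Psi^T{\cal M}\Psi=\gamma(\bar\phi_+\psi_+-\bar\phi_-\psi_-)\lambda+\mu(\phi_0\psi_+\psi_-+\phi_+\psi_0\psi_-+\phi_-\psi_0\psi_+)+\tfrac12M\lambda\lambda .\tag{2.2}$$

Charge conjugation reverses the winding number, so take $n\ge1$. Write $\chi=\mu\bar\phi_0$, $A_\varphi=-2na(r)/(gr)$ and $b=n(1-a)/r$. For $\tilde m_+=\tilde m_-=\tilde m$, the ansatz $\phi_\pm=F(r)e^{\pm in\varphi}$, $\chi=\chi(r)$ reduces the field equations to

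$$\begin{aligned}
\Delta F-b^2F&=\mu^2(F^2-\eta^2)\bar F+(|\chi|^2+\tilde m^2)F+\bar A\chi\bar F,\\
a''-a'/r&=-g^2(1-a)|F|^2,\\
(-\Delta+2\mu^2|F|^2+\tilde m_0^2)\chi&=\mu^2(C\eta^2-AF^2).
\end{aligned}\tag{2.3}$$

Without soft terms, $\chi=0$ and $F=\eta f$ give the Nielsen-Olesen string [10]. I use the solution that minimizes the radial energy. For all couplings it has $0<f,a<1$, both profiles approach $1$ exponentially, and the Hessian of the radial energy is bounded below by a positive constant (see Secs. 2.1 and 5.3 of the arXiv version of [11]).

With $\int$ denoting an integral over the transverse plane, the tension is

$$\tau=\int\Big[2\eta^2(f'^2+b^2f^2)+\Big(\frac{na'}{\gamma r}\Big)^2+\mu^2\eta^4(1-f^2)^2\Big].\tag{2.4}$$

Stationarity under dilations makes the last two terms contribute equally. Each is a fraction $s$ of the total, where

$$s=\frac{\partial\ln\tau}{\partial\ln\mu^2}\Big|_{g,\eta},\qquad 0<s<\tfrac12 .\tag{2.5}$$

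This string persists under small soft terms. The constant solution $(F_\infty,\chi_\infty)$ near $(\eta,0)$ depends smoothly on them. Write $F=F_\infty f+\delta F$, $\chi=\chi_\infty+\delta\chi$, and shift $a$ by $\delta a$, with the corresponding fields on the plane in the Sobolev space $H^2$. Then (2.3) defines a smooth map $H^2\to L^2$. At zero soft terms its linearization has three blocks:

- the radial Hessian, acting on $({\rm Re}\,\delta F,\delta a)$;
- $-\Delta+b^2+\mu^2\eta^2(1+f^2)$, acting on ${\rm Im}\,\delta F$;
- $-\Delta+2\mu^2\eta^2f^2$, acting on $\delta\chi$.

All are strictly positive, so the implicit function theorem gives a locally unique smooth family of strings.

Take $M,A,C=O(\epsilon)$ and $\tilde m_i^2=O(\epsilon^2)$. By (2.3), $F$ and the gauge field change only at $O(\epsilon^2)$, while

$$\chi=\tfrac12(C-A)+Ch+O(\epsilon^2),\qquad(-\Delta+2\mu^2\eta^2f^2)h=\mu^2\eta^2(1-f^2).\tag{2.6}$$

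These estimates are uniform on the plane. The function $h$ vanishes at infinity and is positive by the maximum principle.

## 3. Fermion Zero Modes and Their Exact Number

Write the two spinor components of $\Psi$ as $e^{-i\pi/4}(u,v)$, and let $D_\pm=D_x\pm iD_y$ and $\partial_\pm=\partial_x\pm i\partial_y$. The Weyl equation becomes

$$(\partial_t+\partial_z)v={\cal D}u,\qquad(\partial_t-\partial_z)u=-{\cal D}^\dagger v,\qquad{\cal D}u=D_+u-\bar{\cal M}\bar u .\tag{3.1}$$

The operator ${\cal D}$ is real-linear, and ${\cal D}^\dagger v=-D_-v-\bar{\cal M}\bar v$ is its adjoint for $\langle v,u\rangle={\rm Re}\int\bar v\cdot u$. Square-integrable elements of $\ker{\cal D}$ and $\ker{\cal D}^\dagger$ are the left- and right-moving zero modes. The masses on the string are the singular values of ${\cal D}$.

In terms of $U=(u_+,u_-,\bar u_\lambda,\bar u_0)$, the equation ${\cal D}u=0$ reads

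$$\begin{aligned}
D_+U_1&=\gamma\phi_+U_3+\mu\bar\phi_-U_4+\chi\bar U_2,\\
D_+U_2&=-\gamma\phi_-U_3+\mu\bar\phi_+U_4+\chi\bar U_1,\\
\partial_-U_3&=\gamma(\bar\phi_+U_1-\bar\phi_-U_2)+M\bar U_3,\\
\partial_-U_4&=\mu(\phi_-U_1+\phi_+U_2).
\end{aligned}\tag{3.2}$$

In this section $M=\chi=0$, and I allow the more general background $\phi_\pm=f_\pm(r)e^{\pm in\varphi}$. I assume that $f_\pm>0$ for $r>0$, that $f_\pm$ have positive limits, and that $a\to1$. The fields are smooth on the plane and analytic near the axis, as solutions of the field equations are. Unequal profiles accommodate unequal soft masses or a Fayet-Iliopoulos term.

The system separates into sectors labelled by an integer $l$,

$$U=\big(Pe^{i(n-l)\varphi},\ Qe^{-i(n+l)\varphi},\ Xe^{-i(l-1)\varphi},\ Ye^{-i(l-1)\varphi}\big),\tag{3.3}$$

in which

$$\begin{aligned}
X'&=\tfrac{l-1}{r}X+\gamma(f_+P-f_-Q),&\quad P'&=(b-\tfrac lr)P+\gamma f_+X+\mu f_-Y,\\
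Y'&=\tfrac{l-1}{r}Y+\mu(f_-P+f_+Q),&\quad Q'&=-(b+\tfrac lr)Q+\mu f_+Y-\gamma f_-X .
\end{aligned}\tag{3.4}$$

The coefficients are real, so it suffices to study real solutions. Put $(Z_1,Z_2,Z_3,Z_4)=(X,P,Y,Q)$ and extend this sequence by $Z_{i+4}=-Z_i$. Then

$$Z_i'=\rho_iZ_i+k_{i-1}Z_{i-1}+k_iZ_{i+1},\qquad(k_1,k_2,k_3,k_4)=(\gamma f_+,\mu f_-,\mu f_+,\gamma f_-),\tag{3.5}$$

where $\rho_i$ are the diagonal coefficients of (3.4), and $\rho_i,k_i$ have period four. All the $k_i$ are positive. This is a monotone cyclic feedback system, and I borrow from the theory of such systems the idea of following the signs of minors [12].

**Large $r$.** Let $f_\infty^2=f_+(\infty)^2+f_-(\infty)^2$ and $c_\pm=f_\pm(\infty)/f_\infty$. The limiting matrix has eigenvalues $\pm\gamma f_\infty$ and $\pm\mu f_\infty$. Its decaying eigenvectors are

$$(1,-c_+,0,c_-),\qquad(0,c_-,-1,c_+).\tag{3.6}$$

By the standard theory of exponential dichotomies [13], a two-dimensional space of solutions decays exponentially and all other solutions grow. The decaying plane converges to the span of (3.6).

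For a basis $Z,\tilde Z$ of decaying solutions, set $\omega_{ij}=Z_i\tilde Z_j-Z_j\tilde Z_i$, $\alpha_i=\omega_{i,i+1}$ and $\beta_i=-\omega_{i,i+2}$. The vectors (3.6) give $\alpha=(c_-,c_+,c_-,c_+)$ and $\beta_i=1$. Thus, for a suitably oriented basis, all $\alpha_i,\beta_i$ are positive at large $r$. From (3.5),

$$\begin{aligned}
\alpha_i'&=(\rho_i+\rho_{i+1})\alpha_i-k_{i-1}\beta_{i-1}-k_{i+1}\beta_i,\\
\beta_i'&=(\rho_i+\rho_{i+2})\beta_i-k_{i+1}\alpha_i-k_i\alpha_{i+1}-k_{i-1}\alpha_{i+2}-k_{i+2}\alpha_{i+3}.
\end{aligned}\tag{3.7}$$

Remove the diagonal terms with positive integrating factors. As long as all these quantities are positive, each rescaled one increases as $r$ decreases. None can reach zero, so all are positive for every $r>0$.

Any solution in the decaying plane satisfies the determinant identity

$$\alpha_{i+1}Z_i+\beta_iZ_{i+1}+\alpha_iZ_{i+2}=0 .\tag{3.8}$$

If three consecutive $Z_i$ are all $\ge0$ or all $\le0$ at some radius, they therefore vanish there. The next identity forces the fourth to vanish too. Hence:

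$(*)$ *A nonzero decaying solution never has three consecutive $Z_i$ that are all $\ge0$ or all $\le0$.*

**Small $r$.** Here $\rho_i=\nu_i/r+O(r)$, with $\nu=(l-1,\ n-l,\ l-1,\ -n-l)$. Levinson's theorem [13] gives a basis of solutions $r^{\nu_i}(e_i+o(1))$, where $e_i$ are the coordinate vectors. A solution is square integrable near the axis precisely when it involves only $\nu_i\ge0$. It is then bounded, so it solves (3.2) across the axis and is analytic there. In particular, each $Z_i$ is either $\ge0$ or $\le0$ throughout a small interval $(0,r_0)$.

Call $Z_i$ *driven* if $r^{-\nu_i}Z_i\to0$ as $r\to0$. For a bounded solution this is automatic when $\nu_i<0$. Integrating (3.5) from the axis shows that a driven component has the same sign as its two neighbours whenever their signs agree on $(0,r_0)$.

Suppose that $Z_{j+1}$ and $Z_{j+3}$ are both driven. Since $Z_{j+4}=-Z_j$, one of the pairs $(Z_j,Z_{j+2})$ and $(Z_{j+2},Z_{j+4})$ agrees in sign. The component between them shares that sign. By $(*)$, a zero mode with this property must vanish. There are now three cases.

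- For $l\le0$, $X$ and $Y$ are driven, so there is no zero mode.
- For $l>n$, $P$ and $Q$ are driven, so there is no zero mode.
- For $1\le l\le n$, $Q$ is driven, so a zero mode is determined by the number $\lim_{r\to0}r^{l-n}P$. There is at most one. There is also at least one, because three regular and two decaying solutions lie in a four-dimensional space.

Finally, a reflection of the plane, charge conjugation and $v\to iv$ turn ${\cal D}^\dagger v=0$ into ${\cal D}u=0$ with $f_+\leftrightarrow f_-$. This proves:

**Result 1.** *For all $g,\mu>0$ and all backgrounds of the above form, there are exactly $n$ complex left-moving and $n$ complex right-moving zero modes. The left-movers lie in the sectors $l=1,\dots,n$, one in each.*

On the Nielsen-Olesen string, the $l=1$ solution is the Goldstino of [3,4]:

$$P=\eta(f'+bf),\quad Q=\eta(f'-bf),\quad X=-\frac{na'}{\gamma r},\quad Y=-\mu\eta^2(1-f^2).\tag{3.9}$$

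Its densities $P^2+Q^2$, $X^2$ and $Y^2$ are the three terms of (2.4).

## 4. Zero Modes and Soft SUSY Breaking

Now restore $M$ and $\chi$. Define the real isometry $JU=(\bar U_2,\bar U_1,\bar U_3,-\bar U_4)$. Regard ${\cal D}U$ as the left side minus the right side of (3.2). Then

$$J{\cal D}=K-\bar\Sigma,\qquad\Sigma={\rm diag}(\chi,\chi,M,0),\tag{4.1}$$

where $K$ is antilinear and contains neither $M$ nor $\chi$.

Consider any string solution with $\phi_+=\bar\phi_-=\phi$. It need not be axially symmetric. I assume that its fields are bounded and analytic, and that its current $\bar\phi D_+\phi-\phi D_+\bar\phi$ is not identically zero. The Yukawa terms cancel in pairs in $\bar U\cdot KU$, leaving

$$\overline{\bar U\cdot KU}=\partial_+(U_1U_2)+\tfrac12\partial_-(U_3^2-U_4^2).\tag{4.2}$$

Thus $\int\bar U\cdot KU=0$, and $K$ is skew-adjoint. The decomposition into a skew-adjoint operator and a mass term is the one exploited by Vafa and Witten for vector-like gauge theories [14]. Here it shows that every left-moving zero mode obeys

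$$\int\Big[M|U_3|^2+\chi\big(|U_1|^2+|U_2|^2\big)\Big]=0 .\tag{4.3}$$

The adjoint of (4.1) is $-(K+\Sigma)$. Right-movers therefore obey the same equations with $(M,\chi)\to(-\bar M,-\bar\chi)$.

Suppose that for some angle $\theta$,

$${\rm Re}(e^{i\theta}M)\ge0,\qquad{\rm Re}(e^{i\theta}\chi)\ge0\ \text{ everywhere},\tag{4.4}$$

and that these do not both vanish identically.

If the second is positive somewhere, (4.3) gives $U_1=U_2=0$ on an open set.

If instead the first is positive, then $U_3\equiv0$. The third equation of (3.2) then gives $U_1=\phi\xi$ and $U_2=\bar\phi\xi$ for some function $\xi$, wherever $\phi\ne0$. Multiply the first equation by $\bar\phi$, the second by $\phi$, and subtract:

$$\xi\,(\bar\phi D_+\phi-\phi D_+\bar\phi)=0 .$$

Again $U_1=U_2=0$ on an open set.

In either case the first two equations give $U_3=U_4=0$ on the part of that set where $\phi\neq0$. Solutions of an elliptic system with analytic coefficients are analytic, so $U\equiv0$.

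To express (4.4) in terms of the soft parameters, take $A,C$ real and $\tilde m_0^2\ge0$. The singlet equation is the last line of (2.3), with $F^2$ and $|F|^2$ both replaced by $|\phi|^2$. The maximum principle shows that $\chi$ is real. It also shows that $\chi\ge0$ if $C\ge0\ge A$, with $\chi\not\equiv0$ unless $A=C=0$. Taking $\theta=\pm\pi/2$, $0$ or $\pi$ gives:

**Result 2.** *Let $A,C$ be real and $\tilde m_0^2\ge0$. A string as above has no zero modes if ${\rm Im}\,M\ne0$. It also has none if $M$, $C$ and $-A$ are all $\ge0$ or all $\le0$, and not all zero. The soft terms need not be small.*

This includes a gaugino mass alone and a trilinear term alone, the two cases discussed in [9].

## 5. Light Bound States and Surviving Zero Modes

Return to the family of strings constructed in Section 2, with complex $M,A,C$ of order $\epsilon$. In operator norm,

$${\cal K}\equiv J{\cal D}=K_0-\bar\Sigma+O(\epsilon^2),$$

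where $K_0$ is the skew-adjoint operator of the Nielsen-Olesen string. The essential spectrum of $K_0^\dagger K_0$ starts at the smaller bulk mass squared, $\min(g^2,2\mu^2)\eta^2$. Zero is therefore an isolated eigenvalue.

By Result 1, $\ker K_0$ is spanned over $\mathbb C$ by modes $U^{(1)},\dots,U^{(n)}$. Normalize them to unity and define

$$w_l=\int(P_l^2+Q_l^2),\qquad h_l=\int h\,(P_l^2+Q_l^2),\qquad s_l=\int X_l^2 .\tag{5.1}$$

These are all positive. Indeed, $X\equiv0$ in (3.4) would give $P=Q$, then $bP=0$, and so $U=0$. Similarly, $P\equiv Q\equiv0$ would give $U=0$.

The matrix $\Sigma$ preserves each sector, so its restriction to $\ker K_0$ is diagonal. By (2.6) its entries are $m_l+O(\epsilon^2)$, where

$$m_l=\tfrac12(C-A)\,w_l+C\,h_l+M\,s_l .\tag{5.2}$$

Apply degenerate perturbation theory [15] to the self-adjoint operator with off-diagonal blocks ${\cal K}$ and ${\cal K}^\dagger$. The zero modes become $n$ Dirac fermions of masses $|m_l|+O(\epsilon^2)$. The rest of the spectrum stays bounded away from zero.

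The vanishing of a mass can be controlled to all orders. Let $\Pi$ project onto $\ker K_0$, and let $\Pi'=1-\Pi$. For small $\epsilon$, the operator $\Pi'{\cal K}\Pi'$ is invertible on the range of $\Pi'$. The kernels of ${\cal K}$ and ${\cal K}^\dagger$ are then isomorphic to those of $S$ and $S^\dagger$, where

$$S=\Pi{\cal K}\Pi-\Pi{\cal K}\Pi'(\Pi'{\cal K}\Pi')^{-1}\Pi'{\cal K}\Pi .\tag{5.3}$$

Let rotations act on sector $l$ by $e^{i(l-1/2)\theta}$. They commute with ${\cal K}$, because its linear part preserves $l$ and its antilinear part sends $l$ to $1-l$. Hence they commute with $S$.

On $\ker K_0$ the weights $l-\frac12$ are distinct and positive, so $S$ is complex-linear and diagonal. Write its entries as $-\overline{\mathfrak m_l}$. Each $\mathfrak m_l$ is a smooth function of the soft parameters, and $\mathfrak m_l=m_l+O(\epsilon^2)$. At the origin of parameter space, its derivative with respect to $M$ is multiplication by $s_l>0$. The implicit function theorem now solves $\mathfrak m_l=0$ uniquely for small $M$.

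**Result 3.** *For small soft terms with $\tilde m_+=\tilde m_-$, the string carries exactly $n$ light Dirac fermions. They have angular momenta $l-\frac12$ and masses $|m_l|+O(\epsilon^2)$, with $m_l$ given by (5.2). For each $l$ and every small choice of scalar soft terms, there is exactly one small gaugino mass at which the $l$th fermion is exactly massless.*

**The Goldstino.** For $l=1$, (3.9) gives $s_1=s$ and $w_1=1-2s$. The equation for $f$ implies

$$2(f'^2+b^2f^2)=(-\Delta+2\mu^2\eta^2f^2)(1-f^2).$$

Multiplying by $\eta^2h$, integrating by parts and using (2.6) gives $\tau h_1=\int\mu^2\eta^4(1-f^2)^2$. So $h_1=s$, and for every winding number and every coupling,

$$\boxed{\,m_1=\tfrac12(C-A)+(M+A)\,\frac{\partial\ln\tau}{\partial\ln\mu^2}\,}\tag{5.4}$$

For $n=1$ this is the whole light spectrum.

**The Bogomolnyi limit.** At $\gamma=\mu$ one has $na'/r=\mu^2\eta^2(1-f^2)$, and (2.6) is solved by $h=\frac n2(1-a)=\frac12rb$.

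The conditions $Q=0$, $X=Y$ define an invariant subsystem of (3.4). For $1\le l\le n$ both its solutions are regular and one decays, so it contains $U^{(l)}$. On this subsystem,

$$\tfrac12(P^2-2X^2)'=\Big(b-\frac lr\Big)P^2-\frac{2(l-1)}{r}X^2 .$$

Multiply by $r^2$, integrate in $r$, and use $w_l+2s_l=1$. The result is $2h_l=l-1+2s_l$, and therefore

$$m_l=\tfrac12(lC-A)+s_l(M+A).\tag{5.5}$$

When $A=-M$, the $m_l$ form an arithmetic progression and do not depend on the string profiles.

**An exact surviving mode.** Both (5.4) and (5.5) predict a massless $l=1$ state at $C=A=-M$. In the Bogomolnyi limit this can be checked to all orders. Take $A$ real, $\tilde m_0^2=A^2$ and $\tilde m_\pm=0$, so that $\phi_0$ is real and $\phi_+=\bar\phi_-=\phi$.

Put $G=\mu(|\phi|^2-\eta^2)+A\phi_0$ and $H=F_{xy}/\sqrt2$. The bosonic equations become

$$\begin{aligned}
D_+D_-\phi&=(\mu G+\chi^2+\mu H)\phi,&\quad \Delta\phi_0&=AG+2\mu\chi|\phi|^2,\\
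D_+D_-\bar\phi&=(\mu G+\chi^2-\mu H)\bar\phi,&\quad \partial_-H&=\mu(\bar\phi D_-\phi-\phi D_-\bar\phi).
\end{aligned}$$

Substitution shows that these are exactly the four equations (3.2) for

$$U=\big(D_-\phi-\chi\phi,\ \ -D_-\bar\phi+\chi\bar\phi,\ \ G-\partial_+\phi_0,\ \ H\big).\tag{5.6}$$

This mode is nonzero. It is square integrable because the vacuum is still $|\phi|=\eta$, $\phi_0=0$. It is an explicit exception to the conclusion of [9], with a gaugino mass, a trilinear term and a singlet condensate all present.

The reason is that the theory has $N=2$ SUSY in this limit. These soft terms are an $SU(2)_R$ rotation of a supersymmetric mass for $\Phi_0$, a deformation studied in [16].

## 6. Goldstino Masses and SUSY Transformations

The Goldstino mass can also be found without solving for the deformed string. The method is a fermionic analogue of Dashen's formula [17].

Consider any renormalizable $N=1$ gauge theory. Absorb the couplings into the generators, so that $D=\partial+iA^aT^a$. Let $W_i=\partial_iW$, $B^a=F^a_{xy}$ and $d^a=\bar\phi T^a\phi+\kappa^a$, where $\kappa^a$ are Fayet-Iliopoulos terms.

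Add gaugino masses $M_a$ and a gauge-invariant holomorphic soft term $W_s$, both of order $\epsilon$, together with scalar masses squared of order $\epsilon^2$. The operator in (3.1) is

$$({\cal D}u)^i=D_+u^i-\overline{W_{ij}}\,\bar u^j-\sqrt2\,(T^a\phi)^i\bar u^a,\qquad({\cal D}u)^a=D_+u^a-\sqrt2\,\bar u_i(T^a\phi)^i-\bar M_a\bar u^a .$$

Take a static string with $A_t=A_z=0$ that approaches a supersymmetric vacuum exponentially when $\epsilon=0$. I assume that it deforms smoothly with $\epsilon$, with bounded changes in the fields and their derivatives. Section 2 established the existence of such a deformation for the abelian model.

SUSY transformations with complex parameters $\xi,\zeta$ give

$$\begin{aligned}
u^i&=\xi D_-\phi^i+\bar\xi\,\overline{W_i},&\quad u^a&=\bar\xi\,(B^a+d^a)/\sqrt2,\\
v^i&=\zeta D_+\phi^i-\bar\zeta\,\overline{W_i},&\quad v^a&=\bar\zeta\,(B^a-d^a)/\sqrt2 .
\end{aligned}\tag{6.1}$$

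Evaluate $u$ on the deformed string. Use $D_\pm D_\mp=D_x^2+D_y^2\pm B^aT^a$, gauge invariance $W_i(T^a\phi)^i=0$, and the field equations

$$\begin{aligned}
(D_x^2+D_y^2)\phi^i&=\overline{W_{ij}}W_j+d^a(T^a\phi)^i+\overline{\partial_iW_s}+O(\epsilon^2),\\
D_+B^a&=\overline{D_-\phi}\,T^a\phi-\bar\phi\,T^aD_+\phi .
\end{aligned}$$

Everything cancels except the soft terms:

$$({\cal D}u)^i=\xi\,\overline{\partial_iW_s}+O(\epsilon^2),\qquad({\cal D}u)^a=-\bar M_a\bar u^a .\tag{6.2}$$

The same calculation at $\epsilon=0$ gives ${\cal D}_0^\dagger v_0=0$, where the subscript denotes the undeformed string.

Now take the inner product of (6.2) with $v_0$. The term $\langle v_0,{\cal D}_0(u-u_0)\rangle$ vanishes on integration by parts, since $v_0$ decays exponentially. The term proportional to $\bar\zeta\xi$ is the integral of $\overline{\partial_+W_s}$, and also vanishes. To first order,

$$\langle v_0,({\cal D}-{\cal D}_0)u_0\rangle=-{\rm Re}(\xi\zeta\bar I),\qquad I=\int\Big[\overline{W_i}\,\partial_iW_s+\tfrac12\sum_aM_a\big((B^a)^2-(d^a)^2\big)\Big].\tag{6.3}$$

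For the norms, use $\int\partial_\pm W=0$ and $\int|D_\mp\phi|^2=\int(|D\phi|^2\mp B^a\bar\phi T^a\phi)$. These give

$$\|u_0\|^2=|\xi|^2(\tau+\tau_0),\qquad\|v_0\|^2=|\zeta|^2(\tau-\tau_0),\qquad\tau_0=\kappa^a\!\int B^a .$$

For a BPS string, $\tau=|\tau_0|$ and one of the two Goldstinos is absent.

If all gaugino masses equal $M$, the formula simplifies. Stationarity under dilations gives $\frac12\int(B^aB^a-d^ad^a)=\int|W_i|^2$, so we obtain:

**Result 4.** *Under the stated assumptions, and for $\tau>|\tau_0|$, the first-order mass term joining the two normalized Goldstinos has magnitude $|I|/\sqrt{\tau^2-\tau_0^2}$. For a universal gaugino mass this is*

$$m=\frac{\left|\int\overline{W_i}\,\partial_i(W_s+MW)\right|}{\sqrt{\tau^2-\tau_0^2}} .\tag{6.4}$$

*In particular, it vanishes in every such theory when $W_s=-MW$.*

This matrix element is the physical mass when the bulk fermions are massive and no other zero mode shares the Goldstinos' quantum numbers. Result 1 guarantees the latter condition in the abelian model.

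As a check, in that model the integral in (6.4) is

$$\mu^2\eta^4\int(1-f^2)\big[(C+M)(1-f^2)+(C-A)f^2\big].$$

The equation for $f$ gives $\mu^2\eta^4\int f^2(1-f^2)=\frac12(1-2s)\tau$. The integral therefore equals $\tau[\frac12(C-A)+s(M+A)]$, in agreement with (5.4).

## 7. Concluding Remarks

The supersymmetric $F$-term string has no accidental zero modes at any coupling. Small soft terms convert its zero modes into bound states, which answers the question raised in [9]. Their masses are of the order of the soft terms or smaller, however large the symmetry-breaking scale $\eta$. Each mass vanishes exactly on a surface of one complex codimension in parameter space. The removal of all zero modes is thus generic, and is guaranteed under the conditions of Result 2, but it is not universal.

I have not computed the lifetime of a current carried by these states, so the fate of vortons remains open. Loop corrections may move the massless surfaces, and in supergravity mixing with the gravitino must also be included [7,18].
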